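# The capacity of the trapdoor channel is less than 0.5755 bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the capacity $C$ of Blackwell's trapdoor channel satisfies $C\le\log_2 1.49019<0.5755$ bits per use. The best previous upper bounds were $\log_2(3/2)\approx0.5850$, proved analytically, and $0.5765$, obtained by numerical optimization. Our bound also holds with output feedback delayed by seven uses. The proof reduces the problem to a finite certificate, which is printed in full. We also show that certificates of this form approach $C$ arbitrarily closely.

## 1. Previous results and new results

Logarithms are to base 2, and $\oplus$ is addition modulo 2.

The trapdoor channel [1] has a fixed initial state $s_0\in\{0,1\}$. At time $t$ it receives an input $x_t\in\{0,1\}$. An independent fair coin $\xi_t$ then determines the output $y_t$ and the next state:
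$$(y_t,s_t)=(s_{t-1},x_t)\qquad\text{or}\qquad(y_t,s_t)=(x_t,s_{t-1}).$$
Put $C_n=\max I(X^n;Y^n\mid s_0)$, which by symmetry does not depend on $s_0$. The channel is indecomposable, so its capacity is $C=\lim C_n/n$ [2, §4.6]. Determining $C$ has been open since 1961.

| Upper bound on $C$ | Source |
|---|---|
| $\log\frac{1+\sqrt5}{2}\approx0.6942$, the feedback capacity | Permuter, Cuff, Van Roy and Weissman [3] |
| $\frac12\log\frac52\approx0.6610$ | Lutz [4] |
| $\log\frac32\approx0.5850$ | Huleihel, Sabag, Permuter, Kashyap and Shamai [5] |
| $0.5765$, by numerical evaluation of a delayed-feedback bound | Huleihel, Sabag, Permuter and Kostina [6] |
| $\log 1.49019<0.5755$ | **this paper** |

The best reported lower bound is $0.572$, due to Kobayashi and coauthors; see [5, Eq. (18)]. In November 2026, Chen and Sakai [7, Table I] list $\log(3/2)$ and $0.5765$ as the current analytical and numerical upper bounds.

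A *message* $M$ is a finite-valued random variable independent of the coins. An encoder has *feedback delay $D$* if each $x_t$ is a function of $M$ and $y_1,\dots,y_{t-D}$. This includes encoders without feedback, and taking $M=X^n$ covers every input distribution.

**Theorem 1.** For every $n$, either initial state, and every encoder with feedback delay 7,
$$I(M;Y^n)\le n\log 1.49019+4.$$
Consequently, both $C$ and the capacity with feedback delay 7 are at most
$$\log1.49019=0.575496\ldots<0.5755.$$

Section 2 defines finite *certificates*, each with a numerical *value*.

**Theorem 2.** The capacity $C$ is the infimum of the values of all certificates.

Theorem 1 is the main result. It removes about 73% of the gap between $0.572$ and the best analytical upper bound, and about 22% of the gap to the numerical one. Theorem 2 shows that the method has no asymptotic loss, unlike the relaxation in [4]. We do not evaluate $C$ exactly or improve the lower bound.

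**Method and credit.** We use the dual capacity bound, usually attributed to Topsøe [8], with a Markov test distribution as in Thangaraj [9]. Verifying such bounds by Bellman inequalities, and allowing delayed feedback, are ideas from [5, 6].

Our starting point is that the noise entropy of the trapdoor channel equals the expected number of changes in its output, up to boundary terms. This alone gives the known bound $\log(3/2)$. To go further, we find linear inequalities that the pattern frequencies of every output process must satisfy. The converse then splits into a linear check and a single eigenvector inequality. This reduction and the explicit certificates are the new ingredients.

## 2. Certificates

For a nonempty binary word $v$, let $v^-$ be $v$ without its last letter, $v^+$ be $v$ without its first letter, and $Jv$ be $v$ with its first letter complemented. The map $J$ fixes the empty word.

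For $f:\{0,1\}^j\to\mathbb R$, write $f_a(u)=f(au)$. Define functions $T_0f$ and $T_1f$ on $\{0,1\}^j$ recursively. If $j=0$, put $T_af=f$. Otherwise put
$$T_af(0u)=T_0f_a(u),\qquad T_af(1u)=\tfrac12\big(T_1f_a(u)+T_1f_{1-a}(Ju)\big).\tag{1}$$

For computation, list a function as a vector in binary order, with the first letter most significant. Then $J$ exchanges the two halves of a vector and fixes vectors of length one. Recursion (1) becomes
$$\mu=\tfrac12(T_1f_0+JT_1f_1),\qquad T_0f=(T_0f_0,\ \mu),\qquad T_1f=(T_0f_1,\ J\mu).\tag{2}$$
For example, $f=(a,b,c,d)$ gives
$$T_0f=\Big(a,\frac{a+b}2,\frac{2b+c+d}4,\frac{a+b+2d}4\Big),\qquad T_1f=\Big(c,\frac{c+d}2,\frac{a+b+2d}4,\frac{2b+c+d}4\Big).$$

**Definition.** A *certificate of order $k\ge1$* consists of functions
$$\varphi,g:\{0,1\}^k\to\mathbb R,\qquad h:\{0,1\}^{k-1}\to\mathbb R,\qquad r:\{0,1\}^k\to(0,\infty)$$
and numbers $\lambda,\rho>0$ and $\gamma\ge0$. Write $z=T_0\varphi$ and $o=T_1\varphi$. The following two conditions must hold for every $v\in\{0,1\}^k$.

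**(A)** Each of these three numbers is at least $-\gamma$:
$$
\begin{aligned}
\Delta_0(v)&=g(v)-g(0v^-),\\
\Delta_1(v)&=o(Jv)-h(v^+)-g(1v^-),\\
\Delta_2(v)&=z(v)+\tfrac12o(v)+\tfrac12g(v)-\tfrac12h(v^+)+h(v^-).
\end{aligned}
$$

**(B)** $\quad r(0v^-)+\tfrac12\exp(\lambda\varphi(v))\,r(1v^-)\le\rho\,r(v).$

The *value* of the certificate is
$$R=\log\rho+\frac{\lambda\gamma}{2\ln2}.$$
Both explicit certificates below have $\gamma=0$.

**Proposition 3.** Fix a certificate of order $k$ and value $R$, and put $B=\max(\|g\|_\infty,\|h\|_\infty)$. For $n\ge k+2$, every encoder with feedback delay $k+2$ satisfies
$$I(M;Y^n)\le(n-k-1)R+k+1+\frac{\lambda B}{\ln2}+\log\frac{\max r}{\min r}.\tag{3}$$
In particular, $C\le R$.

## 3. Proof of Proposition 3

Define
$$e_t=x_t\oplus x_{t+1},\qquad d_t=y_t\oplus y_{t+1},\qquad b_t=s_{t-1}\oplus x_t=y_t\oplus s_t.$$
Let $\mathcal F_t=\sigma(M,\xi_1,\dots,\xi_{t-1})$. Under the delay assumption, $s_{t-1}$ and all inputs up to $x_{t+k+1}$ are $\mathcal F_t$-measurable. The coins $\xi_t,\xi_{t+1},\dots$ are independent of $\mathcal F_t$. Put $m=n-k-1$.

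### Step 1. The operators $T_a$ are conditional expectations

We claim that if $f:\{0,1\}^j\to\mathbb R$ and $x_{t+1},\dots,x_{t+j}$ are $\mathcal F_{t+1}$-measurable, then
$$\mathbb E[f(d_t,\dots,d_{t+j-1})\mid\mathcal F_{t+1}]=T_{b_t}f(b_{t+1},e_{t+1},\dots,e_{t+j-1}).\tag{4}$$
For $j=0$ both arguments are empty and the claim is trivial. For $j\ge1$, put $a=b_t=y_t\oplus s_t$.

- If $b_{t+1}=0$, then $y_{t+1}=s_t=s_{t+1}=x_{t+1}$. Hence $d_t=a$ and $b_{t+2}=e_{t+1}$.
- If $b_{t+1}=1$, there are two equally likely outcomes. The outcome $y_{t+1}=s_t$ gives $d_t=a$ and $b_{t+2}=e_{t+1}$. The outcome $y_{t+1}=x_{t+1}$ gives $d_t=1-a$ and $b_{t+2}=1-e_{t+1}$.

When $j=1$, the statements about $b_{t+2}$ are not needed. Applying the induction hypothesis at time $t+1$ to $f_a$ and $f_{1-a}$ gives exactly (1). This proves (4).

### Step 2. The noise entropy

Conditionally on $\mathcal F_t$, the possible transitions are as follows.

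| Case | Probability | $d_t$ | $b_{t+1}$ | $b_{t+2}$ (if $t+2\le n$) |
|---|---|---|---|---|
| 0: $b_t=0,\ e_t=0$ | $1$ | 0 | 0 | $e_{t+1}$ |
| 1: $b_t=0,\ e_t=1$ | $1/2$ | 0 | 1 | $e_{t+1}$ |
| | $1/2$ | 1 | 1 | $1-e_{t+1}$ |
| 2: $b_t=1$ | $1/2$ | 1 | 0 | $e_{t+1}$ |
| | $1/4$ | 1 | 1 | $e_{t+1}$ |
| | $1/4$ | 0 | 1 | $1-e_{t+1}$ |

Indeed, if $b_t=0$, then $s_t=x_t$ and so $b_{t+1}=e_t$. If $b_t=1$, then $s_t$ is uniform, and hence so is $b_{t+1}$. The remaining entries come from Step 1.

In the three cases, $\mathbb E[d_t\mid\mathcal F_t]$ equals $0$, $\frac12$ and $\frac34$. So does $\frac12\mathbb E[b_t+b_{t+1}\mid\mathcal F_t]$. Therefore
$$\mathbb E d_t=\tfrac12(\mathbb E b_t+\mathbb E b_{t+1}).\tag{5}$$

Since $s_j=s_{j-1}\oplus x_j\oplus y_j$, the message and the earlier outputs determine $s_{t-1}$ and $x_t$. Given these, $y_t$ is deterministic if $b_t=0$ and uniform if $b_t=1$. The chain rule and (5) give
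$$H(Y^n\mid M)=\sum_{t=1}^n\mathbb E b_t\ \ge\ \sum_{t=1}^m\mathbb E d_t.\tag{6}$$

### Step 3. A linear constraint on the output

Put $U_t=(d_t,\dots,d_{t+k-1})$ and $\Gamma_t=d_t\,\varphi(U_{t+1})$. Define the potential
$$V_t=\begin{cases}g(e_t,\dots,e_{t+k-1})&\text{if }b_t=0,\\-h(e_{t+1},\dots,e_{t+k-1})&\text{if }b_t=1.\end{cases}$$

Fix $t\le m$ and let $v=(e_{t+1},\dots,e_{t+k})$, which is $\mathcal F_t$-measurable. By (4),
$$\mathbb E[\Gamma_t\mid\mathcal F_{t+2}]=d_t\,T_{b_{t+1}}\varphi(b_{t+2}v^+).$$
The transition table now gives:

| Case | $\mathbb E[2\Gamma_t\mid\mathcal F_t]$ | $\mathbb E[V_{t+1}\mid\mathcal F_t]$ | $V_t$ |
|---|---|---|---|
| 0 | $0$ | $g(v)$ | $g(0v^-)$ |
| 1 | $o(Jv)$ | $-h(v^+)$ | $g(1v^-)$ |
| 2 | $z(v)+\frac12o(v)$ | $\frac12g(v)-\frac12h(v^+)$ | $-h(v^-)$ |

Thus, in case $i$,
$$\mathbb E[2\Gamma_t+V_{t+1}-V_t\mid\mathcal F_t]=\Delta_i(v).\tag{7}$$
Take expectations, apply (A), and sum over $t$. The potentials telescope and $|V_t|\le B$, so
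$$\sum_{t=1}^m\mathbb E\Gamma_t\ge-\frac{m\gamma}2-B.\tag{8}$$

### Step 4. The output entropy

For $c\in\{0,1\}$ and $v\in\{0,1\}^k$, put
$$q(c\mid v)=\frac{2^{-c}\exp(\lambda c\,\varphi(v))\,r(cv^-)}{\rho\,r(v)}.$$
By (B), $q(0\mid v)+q(1\mid v)\le1$. Since $U_t$ is the letter $d_t$ followed by $U_{t+1}^-$, Gibbs' inequality gives
$$H(d_t\mid U_{t+1})\le-\mathbb E\log q(d_t\mid U_{t+1})=\log\rho+\mathbb E d_t-\frac{\lambda}{\ln2}\mathbb E\Gamma_t+\mathbb E\log\frac{r(U_{t+1})}{r(U_t)}.$$

The word $Y^n$ is determined by $y_1$, the bits $d_1,\dots,d_m$, and the $k$ bits of $U_{m+1}$. Applying the chain rule from right to left, and then (8), gives
$$
\begin{aligned}
H(Y^n)&\le k+1+\sum_{t=1}^mH(d_t\mid U_{t+1})\\
&\le k+1+mR+\sum_{t=1}^m\mathbb E d_t+\frac{\lambda B}{\ln2}+\log\frac{\max r}{\min r}.
\end{aligned}
$$
Subtracting (6) proves (3). ∎

## 4. A small certificate that already beats 0.5765

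The choice $\varphi=g=h=0$, $\gamma=0$, $r=1$ and $\rho=3/2$ recovers the bound of [5]. The following certificate of order 3 is not needed for Theorem 1, but it can be checked quickly.

Take $\gamma=0$, $g=0$, $\lambda=1/40$, $\rho=1.491$, and
$$\varphi=(-6,-6,-4,-8,6,0,19,5),\qquad h=(6,3,0,-4).$$
Recursion (2) gives
$$z=(-6,-6,-6,-7,0,0,6,3),\qquad o=(6,3,6,4,6,3,0,0).$$
Hence $\Delta_0=0$ and
$$\Delta_1=(0,0,0,4,0,0,6,8),\qquad\Delta_2=(0,0,0,0,0,0,2,1),$$
so (A) holds.

For (B), take
$$r=(10000,10000,9970,9659,11408,10750,12114,10450).$$
The weights $\frac12\exp(\varphi(v)/40)$ are at most
$$(0.43036,\ 0.43036,\ 0.45242,\ 0.40937,\ 0.58092,\ 0.5,\ 0.80401,\ 0.56658).$$
The left sides of (B) are therefore at most
$$(14910,\ 14910,\ 14864,\ 14401,\ 17008,\ 16027,\ 18061,\ 15580).$$
Each entry is at most the corresponding $1.491\,r(v)$. Hence $C\le\log1.491<0.5763$, and this bound holds even with feedback delay 5.

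## 5. Proof of Theorem 1

Take $k=5$, $\gamma=0$, $\lambda=1/1000$ and $\rho=1.49019$. Identify five-letter words with the integers $0,\dots,31$. Then
$$v^-=0v^-=\lfloor v/2\rfloor,\qquad1v^-=16+\lfloor v/2\rfloor,\qquad v^+=v\bmod16,\qquad Jv=(v+16)\bmod32.$$

The function $\varphi$ is given in Table 1, and $r$ in Table 2. Set $g(30)=g(31)=50$ and $g=0$ elsewhere. Set
$$h=(185,\ 175,\ 175,\ 155.25,\ 97.5,\ 80.25,\ 28.5,\ 32,\ 0,\ 0,\ 0,\ -20,\ -175,\ -166,\ -162,\ -186).$$
These numbers came from an approximate optimization, which plays no part in the proof.

### Condition (A)

The function $g$ is nonnegative and vanishes on words beginning with 0, so $\Delta_0\ge0$.

Applying (2) to the four consecutive blocks of eight entries of $\varphi$ gives
$$
\begin{aligned}
T_0\varphi_{00}&=(-185,-185,-175,-187,-175,-179.5,-221,-212),\\
T_1\varphi_{00}&=(-211,-175,-194,-209,-221,-212,-175,-179.5),\\
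T_0\varphi_{01}&=(-100,-97,-100,-92,-146,-128.5,-130,-148.5),\\
T_1\varphi_{01}&=(-111,-108,-151,-167,-130,-148.5,-146,-128.5),\\
T_0\varphi_{10}&=(185,175,175,180,97.5,89.25,160,146),\\
T_1\varphi_{10}&=(-18,-74,-6.5,10,160,146,97.5,89.25),\\
T_0\varphi_{11}&=(536,510,513,484,365.5,322.25,310,331),\\
T_1\varphi_{11}&=(40,48,102.5,105,310,331,365.5,322.25).
\end{aligned}
$$
Two more rounds of (2) give the columns $z$ and $o$ of Table 1. The last two columns follow from the formulas in (A).

**Table 1.** All entries are exact.

| $v$ | $\varphi$ | $z$ | $o$ | $\Delta_1$ | $2\Delta_2$ |
|--:|--:|--:|--:|--:|--:|
| 0 | −185 | −185 | 185 | 0 | 0 |
| 1 | −185 | −185 | 175 | 0 | 0 |
| 2 | −141 | −175 | 175 | 0 | 0 |
| 3 | −189 | −187 | 180 | 0.125 | 0.75 |
| 4 | −211 | −175 | 97.5 | 0 | 0 |
| 5 | −139 | −179.5 | 89.25 | 0 | 0 |
| 6 | −255 | −221 | 160 | 41.5 | 0 |
| 7 | −243 | −212 | 146 | 49.125 | 0.5 |
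| 8 | −100 | −170.5 | 146 | 0 | 0 |
| 9 | −94 | −161.75 | 128.5 | 0 | 0 |
| 10 | −125 | −170 | 179.5 | 0 | 0 |
| 11 | −87 | −168.75 | 166.125 | 22.5625 | 9.125 |
| 12 | −111 | −166 | 100 | 175 | 0 |
| 13 | −105 | −160 | 97 | 166 | 0 |
| 14 | −168 | −163 | 100 | 186.75 | 0 |
| 15 | −226 | −173.25 | 97.125 | 194.8125 | 0.625 |
| 16 | 185 | 0 | 185 | 0 | 0 |
| 17 | 165 | 0 | 175 | 0 | 0 |
| 18 | 185 | 0 | 175 | 0 | 0 |
| 19 | 185 | 2.5625 | 155.375 | 24.75 | 5.25 |
| 20 | −18 | 0 | 97.5 | 0 | 0 |
| 21 | −130 | 0 | 80.25 | 9 | 0 |
| 22 | 140 | 24.75 | 70 | 131.5 | 51 |
| 23 | 94 | 8.8125 | 81.125 | 114 | 26.75 |
| 24 | 536 | 185 | 0 | 146 | 20 |
| 25 | 484 | 175 | 0 | 128.5 | 0 |
| 26 | 626 | 175 | 0 | 179.5 | 18 |
| 27 | 458 | 155.375 | 2.5625 | 186.125 | 1.3125 |
| 28 | 40 | 97.5 | 0 | 225 | 46 |
| 29 | 56 | 80.25 | 0 | 213 | 2.5 |
| 30 | 136 | 70 | 24.75 | 212 | 4.75 |
| 31 | 162 | 81.125 | 8.8125 | 233.125 | 35.0625 |

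The last two columns are nonnegative, so (A) holds.

### Condition (B)

Let $w(v)$ be $\frac12\exp(\varphi(v)/1000)$ rounded up to six decimal places. It suffices to show that
$$\sigma(v)=1.49019\,r(v)-r(\lfloor v/2\rfloor)-w(v)\,r(16+\lfloor v/2\rfloor)\ge0.$$

**Table 2.** The slack $\sigma$ is rounded down to one decimal place.

| $v$ | $w$ | $r$ | $\sigma$ | $v$ | $w$ | $r$ | $\sigma$ |
|--:|--:|--:|--:|--:|--:|--:|--:|
| 0 | 0.415553 | 100000 | 2.4 | 16 | 0.601610 | 117955 | 6.3 |
| 1 | 0.415553 | 100000 | 2.4 | 17 | 0.589697 | 116949 | 0.6 |
| 2 | 0.434245 | 101185 | 0.3 | 18 | 0.601610 | 116891 | 2.9 |
| 3 | 0.413894 | 99588 | 0.5 | 19 | 0.601610 | 116891 | 2.9 |
| 4 | 0.404888 | 99661 | 1.0 | 20 | 0.491081 | 110238 | 1.8 |
| 5 | 0.435115 | 102032 | 1.0 | 21 | 0.439048 | 105650 | 1.2 |
| 6 | 0.387459 | 97222 | 0.7 | 22 | 0.575137 | 114620 | 1.6 |
| 7 | 0.392136 | 97589 | 0.9 | 23 | 0.549280 | 112513 | 1.6 |
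| 8 | 0.452419 | 100347 | 1.3 | 24 | 0.854579 | 125367 | 1.2 |
| 9 | 0.455142 | 100548 | 0.6 | 25 | 0.811276 | 122403 | 0.8 |
| 10 | 0.441249 | 99753 | 0.9 | 26 | 0.935058 | 131385 | 1.4 |
| 11 | 0.458339 | 100965 | 1.5 | 27 | 0.790455 | 121430 | 0.3 |
| 12 | 0.447470 | 99660 | 1.3 | 28 | 0.520406 | 101991 | 1.1 |
| 13 | 0.450163 | 99867 | 1.1 | 29 | 0.528799 | 102582 | 1.5 |
| 14 | 0.422677 | 97401 | 0.3 | 30 | 0.572841 | 104887 | 0.3 |
| 15 | 0.398860 | 95603 | 0.6 | 31 | 0.587931 | 105960 | 0.3 |

Every slack is positive, so (B) holds.

### Conclusion

The certificate has value $R=\log1.49019$, and $B=186$. For $n\ge7$, Proposition 3 gives
$$I(M;Y^n)-nR\le6(1-R)+\frac{0.186}{\ln2}+\log\frac{131385}{95603}<2.55+0.27+0.46<4.$$
For $n\le6$, the theorem follows from $I(M;Y^n)\le n$. Fano's inequality gives the capacity bounds. Finally, $2^{0.5755}=1.4901938\ldots>1.49019$. ∎

## 6. Proof of Theorem 2

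By Proposition 3, every certificate has value at least $C$. For each $N\ge2$ we construct a certificate of order $k=N-1$ with value at most
$$R_N=\frac{C_{N+1}+2}{N}.$$
This suffices, since $R_N\to C$. Write $|w|$ for the number of ones in a word $w$.

**A function with nonnegative mean.** The finite channel $(s_0,x^{N+1})\mapsto d=(d_1,\dots,d_N)$ has capacity at most $C_{N+1}+1$. For any finite channel, the divergence of each row from the optimal output distribution is at most the capacity [2, Theorem 4.5.1]. So there is a distribution $Q$ on $\{0,1\}^N$ with
$$D(P_{d\mid s_0,x^{N+1}}\,\|\,Q)\le C_{N+1}+1\qquad\text{for all }s_0,\ x^{N+1}.$$
The outcome $y^{N+1}=x^{N+1}$ always has positive probability, so $Q$ is strictly positive.

For fixed $s_0$ and $x^{N+1}$, equations (5) and (6) give $H(d)\le H(Y^{N+1})\le\mathbb E|d|+1$. Therefore
$$f(w)=R_N+\frac{\log Q(w)+|w|}{N}$$
satisfies $\mathbb E f(d)\ge0$ for every $s_0$ and $x^{N+1}$. The all-zero state and input show that $f^*:=f(0^N)\ge0$.

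**Condition (A).** Define $\psi$ on $\{0,1\}^k$ by induction on the binary value of $v$:
$$\psi(0^k)=0,\qquad\psi(v)=\psi(0v^-)+f(0v)-f^*.$$
Put $\varphi(v)=f(1v)-f^*-\psi(v)+\psi(1v^-)$. Then, for both values of $c$,
$$f(cv)=f^*+c\,\varphi(v)+\psi(v)-\psi(cv^-).\tag{9}$$
Take
$$\lambda=\ln2,\qquad\gamma=2f^*,\qquad g=2T_0\psi,\qquad h(u)=-T_1\psi(0u)-T_1\psi(1u).$$
For a deterministic input, (4) gives $V_t=2\mathbb E[\psi(U_t)\mid\mathcal F_t]$. Identity (7) did not use (A) or (B). Applying it at $t=1$, together with (9), gives
$$\Delta_i(v)=2\mathbb E f(d)-2f^*\ge-\gamma.$$
Every pair $(i,v)$ arises from some $s_0$ and $x^{N+1}$, so (A) holds.

**Condition (B).** Let $L$ be the matrix on $\{0,1\}^k$ whose nonzero entries are $L(v,cv^-)=2^{-c+c\varphi(v)}$. It is nonnegative and irreducible. Its Perron eigenvalue $\rho$ and a positive right eigenvector $r$ satisfy (B) with equality. The resulting certificate has value $\log\rho+f^*$.

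**The value.** By (9), $2^{f^*}L$ is diagonally similar to the matrix $L'$ with entries $L'(v,cv^-)=2^{-c+f(cv)}$. For $a\in\{0,1\}^{m+k}$, write $w_t=(a_t,\dots,a_{t+k})$. For $m\ge N$, the sum of the entries of $(L')^m$ is
$$\sum_a\prod_{t=1}^m2^{-a_t+f(w_t)}\le2^{mR_N+N}\sum_a\prod_{t=1}^mQ(w_t)^{1/N}.$$
Here we used $\frac1N\sum_{t\le m}|w_t|\le\sum_{t\le m}a_t+k$.

By Hölder's inequality,
$$\sum_a\prod_{t=1}^mQ(w_t)^{1/N}\le\prod_{j=1}^N\Bigg(\sum_a\ \prod_{\substack{t\le m\\t\equiv j\ (\mathrm{mod}\ N)}}Q(w_t)\Bigg)^{1/N}\le2^{2N}.$$
The last step holds because the windows in one residue class are disjoint and leave fewer than $2N$ letters uncovered. Taking $m$-th roots and letting $m\to\infty$ gives $\log\rho+f^*\le R_N$. ∎
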